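\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{cite}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{A short proof that longest cycles intersect linearly\\ in highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smith's conjecture (1984) predicts that two longest cycles of a $k$-connected graph, where $k\ge2$, always have $k$ or more vertices in common. Ma, Ning, and Zhao recently proved this with $k/600$ in place of $k$. We give a short proof of their theorem, with the better bound $k/100$. The proof needs no block decomposition and no case distinction on the circumference, and it quotes only the theorems of Menger and of Erd\H{o}s and Gallai. It also gives a linear bound for the intersection of a longest path with a longest cycle.
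\end{abstract}

\section{Introduction}
Two longest cycles of a $2$-connected graph must meet, and one expects higher connectivity to force a larger intersection. The precise form of this expectation is credited to Smith and was recorded by Gr\"otschel~\cite{Gro}.

\begin{conjecture}[Smith's conjecture]\label{conj:smith}
If $k\geq2$ and $X,Y$ are longest cycles of a $k$-connected graph, then $|V(X)\cap V(Y)|\geq k$.
\end{conjecture}

\noindent No more can be true, since $K_{k,2k}$ has two longest cycles that meet only in its smaller side.

The conjecture holds for $k\leq8$, by work of Babai~\cite{Bab}, Gr\"otschel~\cite{Gro}, and Stewart and Thompson~\cite{ST}. It also holds when the order $n$ of the graph is small compared with $k$. Guti\'errez and Valqui~\cite{GV} treated $n\leq7k-16$, and Guti\'errez~\cite{Gut} has extended the range to $n\leq9k-30$.

For general graphs, the known bounds were sublinear for four decades. The bound $\sqrt{k}-1$ of Burr and Zamfirescu (see~\cite{CFG}) was raised to $\Omega(k^{3/5})$ by G.~Chen, Faudree, and Gould~\cite{CFG}. The exponent then became $5/8$ in the work of Groenland, Longbrake, Steiner, Turcotte, and Yepremyan~\cite{GLSTY}, $2/3$ in that of Ma and Zhao~\cite{MZ}, and $8/11$ in that of D.~Chen~\cite{Chen}. In September 2026, Ma, Ning, and Zhao~\cite{MNZ} reached the linear bound $k/600$. Theirs is the only proof of a linear bound that we know of.

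Our purpose is to prove their theorem by a much shorter argument, which also gives a better constant.

\begin{thm}\label{thm:main}
If $k\geq2$ and $X,Y$ are longest cycles of a $k$-connected graph $G$, then $|V(X)\cap V(Y)|>k/100$.
\end{thm}

From~\cite{MNZ} we keep the plan of finding a long cycle in $G-X$. We also keep their local version of a theorem of Bondy and Locke (Lemma~\ref{lem:three}) and some standard rerouting arguments, all of which are credited and proved below. Two arguments are new, and they replace the three longest sections of that paper. The first links the components of $Y-X$ into a forest and examines a single unbranched path of this forest. It takes the place of the structural decomposition and the amplifier covering in~\cite[Sections~5 and~6]{MNZ}. The second finds a dense subgraph of $G-X$ behind a minimum separator. It takes the place of the Dirac-type theorem in~\cite[Section~7]{MNZ}.

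Section~\ref{sec:pre} fixes notation and collects the rerouting arguments, and Section~\ref{sec:sketch} outlines the proof. Section~\ref{sec:three} contains the Bondy--Locke-type lemma. The two new arguments occupy Sections~\ref{sec:forest} and~\ref{sec:dense}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:complete}. Section~\ref{sec:conclude} treats longest paths and mentions some open problems.

\section{Preliminaries}\label{sec:pre}
Graphs are finite and simple, except for one contraction in Section~\ref{sec:three}. We write $|P|$ for the number of edges of a path or cycle $P$, and $c(G)$ for the maximum length of a cycle in $G$, with $c(G)=0$ for a forest. A subgraph often stands for its vertex set. An \emph{$(A,B)$-path} is a path that meets $A$ exactly in its first vertex and $B$ exactly in its last vertex; a single vertex of $A\cap B$ is such a path. \emph{Disjoint} means vertex-disjoint.

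We quote two classical results. For the first, see~\cite[Theorem~3.3.1]{Die}.

\begin{thm}[Menger]\label{thm:menger}
For any vertex sets $A,B$ in a graph, the maximum number of disjoint $(A,B)$-paths equals the minimum size of a vertex set meeting all $(A,B)$-paths. In particular, a $k$-connected graph has $\min\{k,|A|,|B|\}$ disjoint $(A,B)$-paths.
\end{thm}

\begin{thm}[Erd\H{o}s and Gallai~\cite{EG}]\label{thm:EG}
If $r\geq2$ is an integer, then every graph of average degree at least $r$ has a cycle of length greater than $r$.
\end{thm}

From now until the end of Section~\ref{sec:complete}, $G$ is a $k$-connected graph with $k\geq2$, and $X$ and $Y$ are longest cycles of $G$. Put
\[
m:=|V(X)\cap V(Y)|,\qquad H:=G-X,\qquad \gamma:=c(H).
\]
An \emph{ear} is a path of length at least two whose ends lie on $X$ and whose inner vertices lie in $H$. The next two lemmas are folklore.

\begin{lemma}\label{lem:ears}
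Let $x_1,\ldots,x_t$ be $t\geq2$ distinct vertices of $X$ in cyclic order, and put $x_{t+1}:=x_1$. If $R_i$ is an ear from $x_i$ to $x_{i+1}$ for each $i$, then $c(G)\geq\sum_{i=1}^t|R_i|$. The ears need not be disjoint.
\end{lemma}

\begin{proof}
The vertices $x_i$ divide $X$ into $t$ arcs. Substituting $R_i$ for the $i$th arc gives a cycle, so this arc has length at least $|R_i|$.
\end{proof}

\begin{lemma}\label{lem:cycle}
If $2\leq t\leq\min\{k,\gamma\}$ is an integer, then $c(G)>t\gamma/2$.
\end{lemma}

\begin{proof}
Let $C$ be a longest cycle of $H$. As $|X|\geq|C|\geq t$, there are $t$ disjoint $(X,C)$-paths. Any two of them, together with the longer arc of $C$ between their ends, form an ear of length greater than $\gamma/2$. Now apply Lemma~\ref{lem:ears}.
\end{proof}

If $m=0$, then $\gamma=c(G)$, which contradicts Lemma~\ref{lem:cycle} with $t=2$. Hence $m\geq1$, and the components of $Y-X$ are paths. We call them \emph{segments}. Clearly,
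\begin{equation}\label{eq:segments}
\text{there are at most $m$ segments, and together they have at least $c(G)-m$ vertices.}
\end{equation}
We need only one other fact about $Y$. It is \cite[Lemma~6.3]{MNZ}, and the exchange in its proof already underlies the earliest bounds (see~\cite{CFG}).

\begin{lemma}\label{lem:exchange}
For each segment $P$, there are at most $2m$ disjoint $(P,X)$-paths with no inner vertex on $Y$.
\end{lemma}

\begin{proof}
Among $2m+1$ such paths, at least $m+1$ end in $X-Y$, which has at most $m$ components. So two of them, $L$ and $L'$, end in the same component. Let $X'\subseteq X-Y$ be the path between their last vertices, and let $Y'\subseteq P$ be the path between their first vertices. In $X$, replace $X'$ by $L\cup Y'\cup L'$. In $Y$, replace $Y'$ by $L\cup X'\cup L'$. We obtain two cycles of total length $|X|+|Y|+2|L|+2|L'|$, contrary to the maximality of $|X|$ and $|Y|$.
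\end{proof}

\section{Proof sketch for Theorem~\ref{thm:main}}\label{sec:sketch}
Suppose that $k\geq100m$. We bound $c(G)$ from both sides in terms of $m\gamma$.

For the upper bound, join the segments by fewer than $m$ paths of $H$ into a forest with at most one tree in each component of $H$. Some subpath of a segment with about $c(G)/(3m)$ vertices is untouched by the added paths. Take $2m+5$ disjoint paths from the middle of this subpath to $X$. By Lemma~\ref{lem:exchange}, five of them must run into the rest of the tree, and so three run into the same side of it. These three paths yield a cycle of $H$ whose length is about a twelfth of that of the subpath, or more. In this way we get
\[
c(G)\leq36m\gamma+27m^2.
\]

For the lower bound, take a longest segment $P$, and let $Z$ be the set of vertices of $H$ with at least $10m$ neighbors on $X$. Many disjoint $(P,Z)$-paths would give ears too long for Lemma~\ref{lem:ears}. So a set much smaller than $P$ separates $P$ from $Z$ in $H$. On the side of $P$, vertices have most of their neighbors in $H$, and Theorem~\ref{thm:EG} gives $\gamma>80m$. Lemma~\ref{lem:cycle} then gives $c(G)>40m\gamma$, which is incompatible with the upper bound.

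\section{A local Bondy--Locke lemma}\label{sec:three}
Bondy and Locke~\cite{BL} showed that a $3$-connected graph with a path of length $\ell$ has a cycle of length at least $2\ell/5$. The following local variant is a form of \cite[Theorem~4.2]{MNZ}. Our proof uses the same extremal choice and zig-zag paths as the proof there. We shorten it by deriving both switching steps from one uniqueness statement, and by covering the path with six cycles.

\begin{lemma}\label{lem:three}
Let $A$ and $B$ be disjoint connected subgraphs of a graph $J$. If $J$ has three disjoint $(A,B)$-paths, then every $(A,B)$-path $P$ in $J$ satisfies $|P|\leq6c(J)$.
\end{lemma}

\begin{proof}
Contract $A$ and $B$ to vertices $a$ and $b$, keeping parallel edges. As $A$ and $B$ are connected, each cycle through $a$ and $b$ extends to a cycle of $J$. So it is enough to cover the edges of the $(a,b)$-path $P$ by six cycles through $a$ and $b$.

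A \emph{theta} is a union of three distinct, internally disjoint $(a,b)$-paths. Choose a theta $\Theta=Q_1\cup Q_2\cup Q_3$ with the fewest edges outside $P$. Then
\begin{equation}\label{eq:unique}
\text{$\Theta$ is the only theta contained in $\Theta\cup P$.}
\end{equation}
Indeed, by minimality any theta $\Theta'\subseteq\Theta\cup P$ has the same edges outside $P$ as $\Theta$. The symmetric difference of their edge sets therefore lies in the path $P$. It has even degree at every vertex, so it is empty.

Cut $P$ at all of its vertices in $\Theta$, and call a resulting piece a \emph{rung} if it is not an edge of $\Theta$. A rung with both ends on one $Q_i$ could replace the part of $Q_i$ between them, contrary to~\eqref{eq:unique}. So each rung joins inner vertices of two different paths $Q_i$.

Consider the rungs between $Q_1$ and $Q_2$, and orient both paths from $a$ to $b$. Suppose that two such rungs $R,R'$ have ends $x,x'$ on $Q_1$ and $y,y'$ on $Q_2$, respectively, with $x$ strictly before $x'$ and $y'$ strictly before $y$. Then the paths $aQ_1xRyQ_2b$, $aQ_2y'R'x'Q_1b$ and $Q_3$ form a theta, again contrary to~\eqref{eq:unique}. Hence these rungs can be numbered so that their ends advance weakly along both $Q_1$ and $Q_2$. No vertex lies on three rungs, because $P$ is a path, so only consecutive rungs can share an end. Thus the odd-numbered rungs are disjoint, as are the even-numbered ones.

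Start at $a$ along $Q_1$ and move towards $b$, crossing between $Q_1$ and $Q_2$ at every odd-numbered rung. Then return to $a$ along $Q_3$. This gives a cycle through $a$ and $b$, and the even-numbered rungs give another. These two cycles cover $Q_3$ and all rungs between $Q_1$ and $Q_2$. Doing the same for the other two pairs of paths, we get six cycles that cover $\Theta$ and all rungs, and hence cover $P$.
\end{proof}

\section{An upper bound on the circumference: linking the segments}\label{sec:forest}
In this section we use Lemmas~\ref{lem:exchange} and~\ref{lem:three} to bound $c(G)$ in terms of $m$ and $\gamma$.

\begin{thm}\label{thm:upper}
If $k\geq2m+5$, then $c(G)\leq36m\gamma+27m^2$.
\end{thm}

\begin{proof}
Start with the forest $Y-X$. As long as some path of $H$ joins two different components of the current forest, add a shortest such path and \emph{mark} its two ends. This path has no inner vertex in the current forest, so we get a forest with one component fewer. The process stops after fewer than $m$ steps, with at most $2m$ marked vertices. Each component of $H$ contains at most one component of the final forest $F$.

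Put $g:=6\gamma+1$ and $n:=2g+2m+5$. We claim that no segment contains $n$ consecutive unmarked vertices. The theorem follows from this claim. Indeed, by~\eqref{eq:segments}, deleting the marked vertices from $Y-X$ leaves at most $3m$ paths with at least $c(G)-3m$ vertices in total. So $c(G)-3m\leq3m(n-1)$, that is,
\[
c(G)\leq3mn=3m(12\gamma+2m+7)\leq36m\gamma+27m^2.
\]

Suppose then that a segment $P$ has a subpath $v_1\cdots v_n$ with no marked vertex, and let $T$ be the component of $F$ containing $P$. The vertices $v_2,\ldots,v_{n-1}$ have degree two in $T$. Deleting them therefore splits $T$ into two trees $T_1$ and $T_2$, containing $v_1$ and $v_n$, respectively. Let $W:=v_{g+1}\cdots v_{n-g}$; see Figure~\ref{fig:forest}. The path $W$ has $2m+5$ vertices and $|X|\geq 2m+5$, since $|X|>k$ by Theorem~\ref{thm:EG}. By Theorem~\ref{thm:menger}, $G$ has $2m+5$ disjoint $(W,X)$-paths.

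Each of these paths, apart from its last vertex, lies in the component of $H$ containing $T$. So it can meet $Y-X$ only within $T$. If it avoids $T_1\cup T_2$, then it meets $Y-X$ only within $P$, and its part from its last vertex in $P$ onwards is a $(P,X)$-path with no inner vertex on $Y$. By Lemma~\ref{lem:exchange}, this happens for at most $2m$ of the paths.

Hence at least five of the paths meet $T_1\cup T_2$, and by symmetry we may assume that three meet $T_1$. Their initial parts are three disjoint $(W,T_1)$-paths in $H$. But $v_{g+1}v_g\cdots v_1$ is a $(W,T_1)$-path in $H$ of length $g>6c(H)$. This contradicts Lemma~\ref{lem:three} and proves the claim.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[fill=black!8] (0,0)--(-1.6,0.9)--(-1.6,-0.9)--cycle;
\draw[fill=black!8] (8,0)--(9.6,0.9)--(9.6,-0.9)--cycle;
\node at (-1.1,0) {$T_1$};
\node at (9.1,0) {$T_2$};
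\draw[thick] (0,0)--(8,0);
\draw[red,line width=2pt] (3,0)--(5,0);
\node[above] at (4.6,0) {$W$};
\foreach \x in {0,3,5,8} \fill (\x,0) circle (1.8pt);
\node[below] at (0.15,0) {$v_1$};
\node[below] at (2.9,0) {$v_{g+1}$};
\node[below] at (5.25,0) {$v_{n-g}$};
\node[below] at (7.85,0) {$v_n$};
\draw[dashed] (3.2,0) to[bend right=25] (-0.4,0.225);
\draw[dashed] (3.5,0) to[bend right=35] (-0.8,0.45);
\draw[dashed] (3.8,0) to[bend right=45] (-1.2,0.675);
\draw[dashed] (4.1,0)--(4.1,-1.3);
\draw[dashed] (4.5,0)--(4.5,-1.3);
\draw[thick] (1,-1.3)--(7,-1.3) node[right] {$X$};
\end{tikzpicture}
\caption{At most $2m$ of the paths from $W$ reach $X$ without meeting $T_1\cup T_2$. The dashed paths may meet $v_1\cdots v_n$ again after leaving $W$.}
\label{fig:forest}
\end{figure}

\section{A long cycle outside $X$}\label{sec:dense}
To make use of Lemma~\ref{lem:cycle}, we need $\gamma$ to be a large multiple of $m$. This follows from the minimum degree alone. The ear count~\eqref{eq:count} below is standard: it appears in~\cite{MNZ2}, \cite[Section~7]{MNZ} and~\cite[Lemma~4.1]{HL}, and paths rooted on a path of $H$ were used earlier by Nikoghosyan~\cite{Nik}. Here we choose the rooted paths by Menger's theorem, so that having few of them produces a dense subgraph.

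\begin{thm}\label{thm:lower}
If $G$ has minimum degree at least $100m$, then $\gamma>80m$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:EG} gives $c(G)>m$, so there is at least one segment. Let $P=u_1\cdots u_\ell$ be a longest one. By~\eqref{eq:segments}, $c(G)\leq m(\ell+1)$. Let $Z$ be the set of vertices of $H$ with at least $10m$ neighbors on $X$. By Theorem~\ref{thm:menger}, for some $s\geq0$ the graph $H$ has $s$ disjoint $(P,Z)$-paths and a set $S$ of $s$ vertices that meets all its $(P,Z)$-paths.

We claim that $s<\ell/10$. To prove this we may assume $s\geq1$. Denote the $s$ paths by $L_i$, $i\in I$, where $L_i$ runs from $u_i$ to $z_i\in Z$. For $x\in V(X)$, let $I_x:=\{i\in I:xz_i\in E(G)\}$, and let $N:=\{x\in V(X):I_x\neq\emptyset\}$. By the definition of $Z$, we have $|N|\geq10m$ and $\sum_{x\in N}|I_x|\geq10ms$. For distinct $x,y\in N$,
\[
(\max I_x-\min I_y)+(\max I_y-\min I_x)\geq|I_x|+|I_y|-2,
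\]
so there are $i\in I_x$ and $j\in I_y$ with $|i-j|\geq(|I_x|+|I_y|)/2-1$. The path from $z_i$ to $z_j$ in the tree $P\cup\bigcup_{h\in I}L_h$ has length at least $|i-j|$. Adding the edges $xz_i$ and $z_jy$ gives an ear from $x$ to $y$ of length at least $(|I_x|+|I_y|)/2+1$. Lemma~\ref{lem:ears}, applied to the vertices of $N$, now yields
\begin{equation}\label{eq:count}
c(G)\geq\sum_{x\in N}\bigl(|I_x|+1\bigr)\geq10m(s+1).
\end{equation}
Thus $10(s+1)\leq\ell+1$, which proves the claim.

Let $U$ be the set of vertices in those components of $H-S$ that meet $P$. Then $|U|\geq\ell-s>9s$, and $U\cap Z=\emptyset$ by the choice of $S$. So every vertex of $U$ has more than $90m$ neighbors in $H$, all of them in $U\cup S$. The average degree of $H[U\cup S]$ is therefore at least
\[
90m\cdot\frac{|U|}{|U|+s}>81m,
\]
and Theorem~\ref{thm:EG} gives $\gamma>80m$.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:complete}

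\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:main}}]
Recall that $m\geq1$, and suppose that $k\geq100m$. Then $G$ has minimum degree at least $100m$, so $\gamma>80m$ by Theorem~\ref{thm:lower}. Lemma~\ref{lem:cycle} with $t=80m$ and Theorem~\ref{thm:upper} give
\[
40m\gamma<c(G)\leq36m\gamma+27m^2<37m\gamma,
\]
which is impossible. Hence $m>k/100$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}
The constants above were chosen to keep the arithmetic simple. Ma, Ning, and Zhao mention, without proof, that they know of a constant close to $1/20$ \cite[Section~9]{MNZ}. The point of the present paper is therefore the proof, and not the value $1/100$.

\subsection{Linear bounds for longest paths}
Hippchen~\cite{Hip} conjectured that two longest paths of a $k$-connected graph have at least $k$ common vertices. Zhan~\cite{Zhan} recently made the same conjecture for a longest path and a longest cycle, and proved it for $2\leq k\leq7$. Both statements hold up to a constant factor. Part~(1) below appears in~\cite{MNZ} with $600$ in place of $100$, and we use the same known reduction (see~\cite{GV}).

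\begin{thm}\label{thm:paths}
Let $G$ be a $k$-connected graph with $k\geq2$.
\begin{itemize}
\item[(1)] Two longest paths of $G$ have at least $\lfloor k/100\rfloor$ vertices in common.
\item[(2)] A longest path and a longest cycle of $G$ have at least $\lfloor k/100\rfloor$ vertices in common.
\end{itemize}
\end{thm}

\begin{proof}
In each case let $q$ be the number of common vertices. It suffices to show that $q+1>k/100$.

For (1), join a new vertex to all of $G$. The new graph is $(k+1)$-connected, and the two paths close up through the new vertex to longest cycles with $q+1$ common vertices. Apply Theorem~\ref{thm:main}.

For (2), let $X$ be the cycle and $Y$ the path, and put $m:=q+1$. Then~\eqref{eq:segments} holds, because $Y$ has at least $c(G)$ vertices. Lemma~\ref{lem:exchange} holds as well: $X-Y$ has at most $m$ components, and the exchange now produces a cycle and a path of total length greater than $|X|+|Y|$. Sections~\ref{sec:forest}--\ref{sec:complete} use nothing about $Y$ and $m$ beyond these two facts and $m\geq1$. Hence $m>k/100$.
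\end{proof}

\subsection{Some further problems}
It is conjectured in~\cite{MNZ} (see also~\cite{BCPS}) that two longest cycles of a $2$-connected graph with $m$ common vertices can be separated by $O(m)$ vertices. Our argument does not show this. Section~\ref{sec:forest} needs many disjoint paths to $X$ from one particular subpath of $Y$, and Section~\ref{sec:dense} needs large degrees.

One may also ask whether the second cycle is needed at all. Is there an absolute constant $C$ such that, for every longest cycle $X$ of a $k$-connected graph $G$, all paths in $G-X$ have at most $C\cdot c(G)/k$ vertices? By~\eqref{eq:segments}, a positive answer would give a linear bound in Conjecture~\ref{conj:smith} at once.

\bigskip
{\noindent\bf AI Declaration.} This paper, including its new arguments, was produced by an AI system.

\end{document}
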